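# Boris-type integrators without step-size resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a charged particle in a strong constant magnetic field, Hochbruck and Merk prove that Boris-type exponential integrators have order two in the position and parallel velocity, and order one in the perpendicular velocity, under a nonresonance condition. We construct an explicit Boris-type method with one field evaluation per step that has order two in all components, uniformly in the field strength and with no nonresonance condition. The magnetic field may also have a space- and time-dependent part. No choice of filters in their class achieves this. We then prove that explicit, volume-preserving splitting methods with the same uniformity exist for every order.

## 1. Introduction

We consider
$$\dot q=v,\qquad \dot v=v\times\big(b\,\mathbf e+\beta(t,q)\big)+E(t,q),\qquad 0\le t\le T.\tag{1}$$
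Here $\mathbf e$ is a fixed unit vector and $b>0$ may be arbitrarily large. The subscripts $\parallel$ and $\perp$ refer to $\mathbf e$. The step size is $\tau$, and $t_n=n\tau$. A bound is *uniform* if its constant does not depend on $b$.

### 1.1 Best previous results

Hochbruck and Merk [HM] take $\beta=0$ and $E=E(q)$. They study the schemes
$$\begin{aligned}q_{n+1}&=q_n+\tfrac\tau2(\Psi_-v_n+\Psi_+v_{n+1})+\tfrac{\tau^2}4(X_-E_n+X_+E_{n+1}),\\ v_{n+1}&=e^{\tau\mathbf B}v_n+\tfrac\tau2(\Phi_-E_n+\Phi_+E_{n+1}),\end{aligned}\tag{2}$$
where $\mathbf Bv=b\,v\times\mathbf e$, $E_n=E(q_n)$, and the six filters are functions of $\tau\mathbf B$. For suitable filters they prove these uniform bounds:

- Order one without a nonresonance condition (Theorem 5.4).
- Order two in $q,v_\parallel$ and order one in $v_\perp$, if $E\in C^2$ and $\tau b$ stays away from the nonzero multiples of $2\pi$ (Theorem 6.5, the main theorem).
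- Order two in all components for the singular filter of [HLW], if $\tau b$ stays away from the nonzero multiples of $\pi$ (Lemmas 6.7 and 6.8).

They leave nonconstant magnetic fields to future work.

For fields in the maximal ordering scaling $\epsilon^{-1}B_0(\epsilon q)+B_1(t,q)$, Hairer, Lubich and Wang [HLW] obtain errors $O(\epsilon^2)$ in the position and parallel velocity and $O(\epsilon)$ in the perpendicular velocity. They require $\tau\lesssim\epsilon$ and nonresonance. The large-step filtered method of Hairer, Lubich and Shi [HLS] also requires nonresonance. Wang and Zhao [WZ] prove uniform order one in the position and parallel velocity for splitting methods.

Outside the Boris family, uniform accuracy is known for two-scale, micro–macro and multi-revolution methods [CCLMZ], including at high order [CLMV]. Those methods resolve the gyro-angle by a second discretisation, using Fourier modes, quadrature or micro-steps.

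Sources other than [HM] are cited from memory. I know of no later improvement of [HM].

### 1.2 New results

**Hypothesis $(H_p)$.** The fields $E,\beta$ belong to $C^p(\mathbb R^4;\mathbb R^3)$. They and their derivatives up to order $p$ are bounded by $M$, and $|v(0)|\le M$.

Throughout, $0<\tau\le1$ and $t_n\le T$. All constants, including those in $O(\cdot)$, depend only on $M,T,p$.

**Theorem 1.** *Under $(H_2)$, the method (8)–(10) below satisfies*
$$|q_n-q(t_n)|+|v_n-v(t_n)|\le C\tau^2\qquad\text{for all } b>0,\ 0<\tau\le1 .$$
*The method is explicit, evaluates $(E,\beta)$ once per step at the times $t_n$, and uses no derivatives of the fields. Its step map (9) is symmetric and volume preserving, and is symplectic if $\beta=0$ and $E=-\nabla_qV$.*

For higher orders, define two exact flows:

- the drift $D_s$, which solves $\dot t=1,\ \dot q=v,\ \dot v=b\,v\times\mathbf e$;
- the kick $K_s$, which solves $\dot t=0,\ \dot q=0,\ \dot v=v\times\beta+E$.

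Both have closed forms, and a kick costs one field evaluation.

**Theorem 2.** *For every $p\ge1$ there are $m\in\mathbb N$ and $a_*>0$, depending only on $p$, and coefficients $a_j\in[-a_*,a_*]$, $c_j\in[0,1]$, depending only on $p$ and $\tau b$, with the following property. Under $(H_p)$, the one-step method*
$$\mathcal S_\tau=D_{(1-c_m)\tau}\,K_{a_m\tau}\,D_{(c_m-c_{m-1})\tau}\cdots D_{(c_2-c_1)\tau}\,K_{a_1\tau}\,D_{c_1\tau}\tag{3}$$
*satisfies*
$$|q_n-q(t_n)|+|v_n-v(t_n)|\le C\tau^p\qquad\text{for all } b>0,\ 0<\tau\le1 .$$
*It is explicit and volume preserving, and is symplectic if $\beta=0$ and $E=-\nabla_qV$.*

Theorem 1 improves the main theorem of [HM] in three ways, with no extra regularity or field evaluations. It removes the nonresonance condition, raises the order in $v_\perp$, and allows nonconstant magnetic fields. Compared with [CCLMZ, CLMV], both theorems need no second discretisation, and the work per step is independent of $b$ and of the accuracy.

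Section 5 shows that one has to leave the class (2), and that both rates are optimal for the stated regularity.

**Local hypotheses.** Suppose, as in [HM], that the exact trajectory stays in a fixed compact set and that the field bounds hold only in a fixed neighbourhood of it. Apply the theorems to cut-off fields. All evaluation points lie within $O(\tau)$ of the exact trajectory. Hence for $\tau\le\tau_0$, with $\tau_0$ independent of $b$, the methods never see the cutoff.

This covers the setting of [HM]. It also covers maximal ordering, with $b\mathbf e=\epsilon^{-1}B_0(0)\neq0$ and $\beta=\epsilon^{-1}(B_0(\epsilon q)-B_0(0))+B_1$.

**Idea and credit.** The method of Theorem 1 keeps the true gyroradius but never turns by more than $\pi/2$ per step. The missing gyrophase is restored only in the output. Related ideas are Lee's four-point gyroaverage and the slowing of a fast phase in multi-revolution and flow-averaging methods. The start and output maps are a form of processing (Butcher; Wisdom, Holman and Touma). The modified kick is in the spirit of Takahashi–Imada and Rowlands. Oscillatory defects are summed by parts as in [HM]. Theorem 2 combines Fekete interpolation with Chen's series and the commutator construction of Chow and Rashevskii.

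## 2. The second-order method

### 2.1 Notation

Put $x=(t,q)$ and $u=(1,v)$ in $\mathbb R^4$. For $a,f\in\mathbb R^3$, define a $4\times4$ matrix by
$$L(a,f)(u_0,v)=(0,\ v\times a+u_0f).$$
Its exponential is the flow of $\dot v=v\times a+u_0f$, which is explicit by Rodrigues' formula. With $J=L(\mathbf e,0)$ and $G(x)=L(\beta(x),E(x))$, problem (1) becomes
$$\dot x=u,\qquad \dot u=(bJ+G(x))u,\qquad (x,u)(0)=(x^0,u^0).\tag{4}$$

The matrix $J$ is skew-symmetric and $J^3=-J$. Let $P_l$ be its spectral projector for the eigenvalue $il$. Throughout Sections 2 and 3, the indices $k,l$ range over $\{-1,0,1\}$. Write
$$P=P_0,\qquad Q=I-P=-J^2,\qquad R(\phi)=e^{\phi J}=\sum_l e^{il\phi}P_l .$$

The vector triple product identity gives
$$[L(a,f),L(a',f')]=L(a'\times a,\ f'\times a-f\times a').$$
In particular $[J,L(a,f)]=L(a\times\mathbf e,f\times\mathbf e)$. The map $a\mapsto a\times\mathbf e$ is diagonalisable with eigenvalues $0,\pm i$. Therefore
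$$G=G_{-1}+G_0+G_1,\qquad [J,G_k]=ikG_k,\qquad R(-\phi)G_kR(\phi)=e^{-ik\phi}G_k.\tag{5}$$
We say that $G_k$ has *weight* $k$. Weights add under products and are preserved by differentiation in $x$.

Put $G_\perp=G_1+G_{-1}=L(\beta_\perp,E_\perp)$ and define
$$\begin{aligned}W&=[J,G]=i(G_1-G_{-1})=L(\beta\times\mathbf e,\ E\times\mathbf e),\\ Z&=\tfrac12[G_\perp,W]=i[G_{-1},G_1]=L\big(\tfrac12|\beta_\perp|^2\mathbf e,\ (E_\perp\cdot\beta_\perp)\mathbf e\big).\end{aligned}\tag{6}$$
Then $[J,W]=-G_\perp$, and $Z$ has weight zero.

### 2.2 The algorithm

Set
$$\delta=\frac1b,\qquad \omega=\min\Big\{b,\frac{\pi}{2\tau}\Big\},\qquad \alpha=\omega\tau,\qquad \mu=\frac\tau2\cot\frac\alpha2,\qquad \kappa=\delta-\mu,$$
and
$$\widehat G=G+\kappa Z,\qquad \Lambda=P+\omega\delta Q,\qquad A=\tau\Lambda\int_0^1R(\alpha s)\,ds=\tau P+\delta J(I-R(\alpha)).\tag{7}$$

**Start:**
$$\xi_0=x^0,\qquad \eta_0=e^{-\kappa W(x^0)}u^0.\tag{8}$$

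**Step:**
$$\eta_n^+=e^{\frac\tau2\widehat G(\xi_n)}\eta_n,\qquad \xi_{n+1}=\xi_n+A\eta_n^+,\qquad \eta_{n+1}=e^{\frac\tau2\widehat G(\xi_{n+1})}R(\alpha)\eta_n^+.\tag{9}$$

**Output:** with $\phi_n=(b-\omega)t_n$ and $\bar\eta_n=e^{-\mu W(\xi_n)}\eta_n$,
$$(t_n,q_n)=\xi_n+\delta J\big(I-R(\phi_n)\big)\bar\eta_n,\qquad (1,v_n)=e^{\delta W(\xi_n)}R(\phi_n)\bar\eta_n.\tag{10}$$

The output is not fed back into the recursion. The fields are needed only at the points $\xi_n$, whose time component is $t_n$.

For $\tau b\le\pi/2$, the output reduces to $(\xi_n,e^{\kappa W(\xi_n)}\eta_n)$. For $\beta=0$ and $\tau b\ge\pi/2$, the spatial part of (9) is simply
$$\begin{aligned}\eta^+&=\eta_n+\tfrac\tau2E(\xi_n),\\ \xi_{n+1}&=\xi_n+\tau\eta^+_\parallel+\delta(\eta^+_\perp+\eta^+\times\mathbf e),\\ \eta_{n+1}&=\eta^+_\parallel+\eta^+\times\mathbf e+\tfrac\tau2E(\xi_{n+1}).\end{aligned}$$

### 2.3 Geometric properties

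With $\omega$ and $\kappa$ regarded as parameters, (9) is the Strang composition of the exact flows of
$$(\dot x,\dot u)=(0,\widehat G(x)u)\qquad\text{and}\qquad(\dot x,\dot u)=(\Lambda u,\omega Ju).$$
Hence it is symmetric. In the six spatial variables, each flow has a block triangular Jacobian whose diagonal blocks are the identity and a rotation. Hence it preserves volume.

Suppose $\beta=0$ and $E=-\nabla_qV$. In the canonical coordinates $(q,\ v+\frac b2\mathbf e\times q)$, the two flows have Hamiltonians $V$, with time frozen, and $\frac12|v_\parallel|^2+\frac{\omega\delta}2|v_\perp|^2$. Hence the step is symplectic.

The volume and symplecticity arguments apply equally to $K_s$ and $D_s$, and so to (3).

## 3. Proof of the error bound in Theorem 1

For $\nu\in\{\omega,b\}$, let $(x^\nu,u^\nu)$ solve
$$\begin{aligned}\dot x^\nu&=(P+\nu\delta Q)u^\nu,& x^\nu(0)&=x^0,\\ \dot u^\nu&=\big(\nu J+G(x^\nu)+(\delta-\nu^{-1})Z(x^\nu)\big)u^\nu,& u^\nu(0)&=e^{(\nu^{-1}-\delta)W(x^0)}u^0.\end{aligned}\tag{11}$$
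For $\nu=b$ this is (4). We call $(\tilde x,\tilde u)=(x^\omega,u^\omega)$ the *slowed solution*.

In all cases $0\le\nu^{-1}-\delta\le2\tau/\pi$ and $\nu\delta\le1$. Since $J$ is skew-symmetric, Gronwall's inequality shows that $u^\nu$ and $\dot x^\nu$ are $O(1)$ on $[0,T]$.

We first recover the exact solution from the slowed one. We then show that the scheme approximates the slowed solution.

### 3.1 Changing the gyrofrequency

**Lemma 3.** *Suppose $\omega<b$. Put $\phi=(b-\omega)t$ and $\bar\eta=e^{-W(\tilde x)/\omega}\tilde u$. Then, on $[0,T]$,*
$$x=\tilde x+\delta J(I-R(\phi))\bar\eta+O(\tau^2),\qquad u=e^{\delta W(\tilde x)}R(\phi)\bar\eta+O(\tau^2).\tag{12}$$

*Proof.* Fix $\nu\in\{\omega,b\}$ and put $\varepsilon=1/\nu$, so that $\delta\le\varepsilon\le2\tau/\pi$. Define
$$X=x^\nu+\delta Ju^\nu,\qquad \bar u=e^{-\varepsilon W(X)}u^\nu,\qquad U=R(-\nu t)\bar u .$$
Matrices written without an argument are evaluated at $X$.

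Since $J^2=-Q$, the terms containing $\nu\delta Q$ cancel in $\dot X$. This leaves
$$\dot X=P\bar u+\varepsilon PW\bar u+\delta JG\bar u+O(\varepsilon^2).$$
Taylor expansion and (6) give
$$\begin{aligned}G(x^\nu)&=G-\delta G'[J\bar u]+O(\varepsilon^2),\\ e^{-\varepsilon W}(\nu J)e^{\varepsilon W}&=\nu J-G_\perp-\varepsilon Z+O(\varepsilon^2),\\ e^{-\varepsilon W}Ge^{\varepsilon W}&=G+\varepsilon[G_0,W]+2\varepsilon Z+O(\varepsilon^2),\\ \big(\tfrac d{dt}e^{-\varepsilon W}\big)e^{\varepsilon W}&=-\varepsilon W'[P\bar u]+O(\varepsilon^2).\end{aligned}$$
Including the term $(\delta-\varepsilon)Z$ from (11), we obtain
$$\dot{\bar u}=\Big(\nu J+G_0+\delta\big(Z-G'[J\bar u]\big)+\varepsilon\big([G_0,W]-W'[P\bar u]\big)\Big)\bar u+O(\varepsilon^2).$$

Thus $Y=(X,U)$ satisfies
$$\dot Y=f_0(Y)+\delta f_1(\nu t,Y)+\varepsilon f_2(\nu t,Y)+O(\varepsilon^2),$$
where, writing $R=R(\psi)$,
$$\begin{aligned}f_0(Y)&=(PU,\ G_0U),\\ f_1(\psi,Y)&=\big(JGRU,\ \ ZU-R^{-1}G'[JRU]RU\big),\\ f_2(\psi,Y)&=\big(PR^{-1}WRU,\ \ R^{-1}([G_0,W]-W'[PU])RU\big).\end{aligned}$$
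None of these three functions depends on $\nu$. The matrices $W$, $[G_0,W]$ and $W'[PU]$ contain only the weights $\pm1$, so $f_2$ has mean zero in $\psi$. Let $\bar f_1$ be the mean of $f_1$.

Both $f_1$ and $f_2$ are trigonometric polynomials in $\psi$ of fixed degree. By $(H_2)$, each Fourier coefficient $a(Y)$ is bounded with bounded first derivative when $U$ is bounded. Since $\dot Y=O(1)$, integration by parts gives
$$\int_0^te^{ij\nu s}a(Y(s))\,ds=O(\varepsilon)\qquad(j\ne0).$$
Also $Y(0)=Y_*+O(\varepsilon^2)$, where $Y_*=(x^0+\delta Ju^0,\ e^{-\delta W(x^0)}u^0)$. Hence
$$Y(t)=Y_*+\int_0^t(f_0+\delta\bar f_1)(Y(s))\,ds+O(\tau^2).$$
Neither $Y_*$ nor the Lipschitz function $f_0+\delta\bar f_1$ depends on $\nu$. By Gronwall's inequality, the two choices of $\nu$ give
$$X^b-X^\omega=O(\tau^2),\qquad U^b-U^\omega=O(\tau^2).$$

Both $X^b$ and $X^\omega$ equal $\tilde x+O(\tau)$. Replacing them by $\tilde x$ in $e^{\pm\varepsilon W}$ therefore costs $O(\tau^2)$, and the relation for $U$ gives the formula for $u$ in (12).

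The relation for $X$ gives $x=\tilde x+\delta J(\tilde u-u)+O(\tau^2)$. Inserting $\tilde u=\bar\eta+O(\tau)$ and $u=R(\phi)\bar\eta+O(\tau)$ gives the formula for $x$. ∎

### 3.2 Discretising the slowed system

Let
$$\gamma=\gamma(\alpha)=\frac1\alpha-\frac12\cot\frac\alpha2,\qquad\text{so that}\qquad \tau\gamma=\omega^{-1}-\mu .$$
The function $\gamma$ is analytic for $|\alpha|<2\pi$, and $\gamma(0)=0$. Moreover,
$$\tfrac12-ik\gamma=\frac1z-\frac1{e^z-1}\qquad(k=\pm1,\ z=ik\alpha).\tag{13}$$

**Lemma 4.** *For all $b>0$,*
$$\xi_n=\tilde x(t_n)+O(\tau^2),\qquad e^{\tau\gamma W(\xi_n)}\eta_n=\tilde u(t_n)+O(\tau^2).$$

*Proof.* **Step 1: the rotating frame.** Put $H=G+(\delta-\omega^{-1})Z$. It is uniformly bounded in $C^2$, its components of nonzero weight are $H_{\pm1}=G_{\pm1}$, and $\widehat G=H+\tau\gamma Z$. With $w(t)=R(-\omega t)\tilde u(t)$, the slowed system reads
$$\dot{\tilde x}=\Lambda R(\omega t)w,\qquad \dot w=\sum_ke^{-ik\omega t}H_k(\tilde x)\,w.\tag{14}$$
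In particular, $w$, $\dot w$ and $\dot{\tilde x}$ are $O(1)$.

For a matrix function $F$, write $F^{[n]}=R(-n\alpha)FR(n\alpha)$. Define the matrix functions
$$\mathcal K_n^-=e^{\frac\tau2\widehat G^{[n]}}e^{-\tau\gamma W^{[n]}},\qquad \mathcal K_n^+=e^{\tau\gamma W^{[n]}}e^{\frac\tau2\widehat G^{[n]}} .$$
In terms of $\hat w_n=R(-n\alpha)e^{\tau\gamma W(\xi_n)}\eta_n$, the step (9) is
$$\xi_{n+1}=\xi_n+AR(n\alpha)\mathcal K_n^-(\xi_n)\hat w_n,\qquad \hat w_{n+1}=\mathcal K_{n+1}^+(\xi_{n+1})\mathcal K_n^-(\xi_n)\hat w_n.\tag{15}$$
Since $\tau\gamma-\kappa=\omega^{-1}-\delta$, we have $(\xi_0,\hat w_0)=(\tilde x(0),w(0))$.

Write $\tilde x_n=\tilde x(t_n)$ and $w_n=w(t_n)$, and define the defects
$$\begin{aligned}d_n&=\tilde x_{n+1}-\tilde x_n-AR(n\alpha)\mathcal K_n^-(\tilde x_n)w_n,\\ r_n&=w_{n+1}-\mathcal K_{n+1}^+(\tilde x_{n+1})\mathcal K_n^-(\tilde x_n)w_n .\end{aligned}$$

**Step 2: negligible sequences.** Call a sequence *negligible* if it is $O(\tau^3)$ plus a fixed finite number of terms
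$$\tau^2c(\alpha)\,e^{ijn\alpha}a(t_n),\qquad j\in\{\pm1,\pm2\},$$
where $c(\alpha)=O(\alpha)$ and $a$ is uniformly bounded and Lipschitz.

Since $0<\alpha\le\pi/2$, every partial sum of $e^{ijn\alpha}$ has modulus at most $1/|\sin(j\alpha/2)|\le\pi/\alpha$. By Abel summation, the partial sums of a negligible sequence are $O(\tau^2)$ on $[0,T]$.

We show that $d_n$ and $r_n$ are negligible. Each scalar coefficient below is a fixed analytic function on $|\alpha|<2\pi$, so it is $O(\alpha)$ if it vanishes at $0$. Each amplitude $a$ is a polynomial expression in $w$, $H_k(\tilde x)$ and $H_k'(\tilde x)$, so it is bounded and Lipschitz.

Fix $n$. Extending derivatives complex-linearly, put
$$\chi_l(s)=\int_0^se^{il\alpha\sigma}d\sigma,\qquad h_k=e^{-ikn\alpha}H_k(\tilde x_n),\qquad h_{kl}=e^{i(l-k)n\alpha}H_k'(\tilde x_n)[\Lambda P_lw_n].$$

**Step 3: the position defect.** For $0\le s\le1$,
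$$\begin{aligned}w(t_n+s\tau)&=w_n+\tau\sum_k\chi_{-k}(s)h_kw_n+O(\tau^2),\\ \mathcal K_n^-(\tilde x_n)w_n&=w_n+\tau\sum_k(\tfrac12-ik\gamma)h_kw_n+O(\tau^2).\end{aligned}$$
Multiply the difference by $\tau\Lambda R((n+s)\alpha)$ and integrate in $s$. Using $R(\phi)H_kP_l=e^{i(k+l)\phi}H_kP_l$, we get
$$d_n=\tau^2\sum_{k,l}\rho_{kl}(\alpha)\,e^{iln\alpha}\Lambda H_k(\tilde x_n)P_lw_n+O(\tau^3),$$
where
$$\rho_{kl}(\alpha)=\int_0^1e^{i(k+l)\alpha s}\big(\chi_{-k}(s)-\tfrac12+ik\gamma\big)\,ds .$$
Since $\int_0^1(s-\frac12)\,ds=0$, we have $\rho_{kl}(0)=0$ and $\rho_{00}\equiv0$.

For $k=\pm1$ and $l=0$, identity (13) turns the integrand into $e^{zs}/(e^z-1)-1/z$, whose integral is zero. Thus all terms with $l=0$ vanish, and $d_n$ is negligible.

**Step 4: the velocity defect.** Put
$$\mathcal H_k(s)=e^{-ik(n+s)\alpha}H_k(\tilde x(t_n+s\tau)),\qquad \mathcal H=\sum_k\mathcal H_k .$$
By (14),
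$$\tilde x(t_n+s\tau)=\tilde x_n+\tau\sum_l\chi_l(s)e^{iln\alpha}\Lambda P_lw_n+O(\tau^2),$$
and hence
$$\mathcal H_k(s)=e^{-ik\alpha s}\Big(h_k+\tau\sum_l\chi_l(s)h_{kl}\Big)+O(\tau^2).\tag{16}$$

Iterating the integral equation for $w$ gives $w_{n+1}=e^{\Omega}w_n+O(\tau^3)$, where
$$\Omega=\tau\int_0^1\mathcal H(s)\,ds+\frac{\tau^2}2\int_0^1\!\!\int_0^s[\mathcal H(s),\mathcal H(\sigma)]\,d\sigma\,ds .$$
This truncated Magnus expansion uses only the boundedness of $\mathcal H$.

The numerical propagator is $\mathcal K_{n+1}^+(\tilde x_{n+1})\mathcal K_n^-(\tilde x_n)=e^{S_4}e^{S_3}e^{S_2}e^{S_1}$, with
$$\begin{aligned}S_1&=-\tau\gamma\sum_k ik\,\mathcal H_k(0),& S_2&=\tfrac\tau2\mathcal H(0)+\tfrac{\tau^2\gamma}2Z(\tilde x_n),\\ S_3&=\tfrac\tau2\mathcal H(1)+\tfrac{\tau^2\gamma}2Z(\tilde x_{n+1}),& S_4&=\tau\gamma\sum_k ik\,\mathcal H_k(1).\end{aligned}$$
By the Baker–Campbell–Hausdorff formula it equals $e^{\widehat\Omega}+O(\tau^3)$, where
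$$\widehat\Omega=\sum_jS_j+\tfrac12\sum_{j>j'}[S_j,S_{j'}].$$

Define the quadrature errors
$$\mathcal E_k(f)=\int_0^1f(s)\,ds-(\tfrac12-ik\gamma)f(0)-(\tfrac12+ik\gamma)f(1).$$
Insert the leading term of (16) in the commutators, and use $Z(\tilde x_n)=i[h_{-1},h_1]$. This gives
$$\Omega-\widehat\Omega=\tau\sum_k\mathcal E_k(\mathcal H_k)+\tau^2\sum_{k<l}c_{kl}(\alpha)[h_k,h_l]+O(\tau^3)\tag{17}$$
with analytic coefficients $c_{kl}$. We treat the two sums in turn.

*First sum.* Clearly $\mathcal E_k(1)=0$ and $\mathcal E_0(s)=0$. For $k=\pm1$,
$$e^{ik\alpha/2}\,\mathcal E_k(e^{-ik\alpha s})=\tfrac2\alpha\sin\tfrac\alpha2-\cos\tfrac\alpha2-2\gamma\sin\tfrac\alpha2=0 .$$
By (16), the first sum in (17) therefore equals
$$\tau^2\sum_{k,l}\mathcal E_k\big(e^{-ik\alpha s}\chi_l(s)\big)\,h_{kl}+O(\tau^3).$$
These coefficients vanish at $\alpha=0$, because the trapezoidal rule integrates $s$ exactly.

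They vanish identically when $k=l$. Indeed, $e^{-ik\alpha s}\chi_k(s)$ equals $s$ for $k=0$, and is a linear combination of $1$ and $e^{-ik\alpha s}$ for $k=\pm1$. Each remaining $h_{kl}$ carries a factor $e^{ijn\alpha}$ with $j=l-k\in\{\pm1,\pm2\}$.

*Second sum.* At $\alpha=0$, the leading term of $\mathcal H$ is constant, $S_1=S_4=0$, and $S_2,S_3$ have the same leading term. Hence $c_{kl}(0)=0$. The commutators $[h_{-1},h_0]$ and $[h_0,h_1]$ carry the factors $e^{\pm in\alpha}$. It remains to show that $c_{-1,1}\equiv0$.

The coefficient of $\tau^2[h_{-1},h_1]$ in $\Omega$ is
$$i\int_0^1\!\!\int_0^s\sin\big(\alpha(s-\sigma)\big)\,d\sigma\,ds=i\Big(\frac1\alpha-\frac{\sin\alpha}{\alpha^2}\Big).\tag{18}$$
Up to multiples of $h_0$ and terms $O(\tau^2)$, we have $S_j=\tau(z_jh_{-1}+\bar z_jh_1)$, with
$$z_1=i\gamma,\qquad z_2=\tfrac12,\qquad z_3=\tfrac12e^{i\alpha},\qquad z_4=-i\gamma e^{i\alpha}.$$
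Note that $\operatorname{Im}(z_2\bar z_1)=\operatorname{Im}(z_4\bar z_3)=-\gamma/2$. Including the contribution $i\gamma$ of the two $Z$ terms, the corresponding coefficient in $\widehat\Omega$ is
$$i\gamma+i\sum_{j>j'}\operatorname{Im}(z_j\bar z_{j'})=i\operatorname{Im}\big((z_3+z_4)\overline{(z_1+z_2)}\big)=i\operatorname{Im}(\zeta^2),$$
where
$$\zeta=e^{i\alpha/2}(\tfrac12-i\gamma)=\frac{\sin(\alpha/2)}\alpha+i\Big(\frac1{2\sin(\alpha/2)}-\frac{\cos(\alpha/2)}\alpha\Big).$$
Thus $\operatorname{Im}(\zeta^2)=1/\alpha-\sin\alpha/\alpha^2$. This matches (18), so $c_{-1,1}\equiv0$.

Both $\Omega$ and $\widehat\Omega$ are $O(\tau)$, and we have shown that their difference is $O(\tau^2)$. Therefore $r_n=(\Omega-\widehat\Omega)w_n+O(\tau^3)$, and this sequence is negligible.

**Step 5: stability.** Put
$$\Delta x_n=\xi_n-\tilde x_n,\qquad \Delta w_n=\hat w_n-w_n,\qquad \Delta_n=|\Delta x_n|+|\Delta w_n| .$$
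We have $\|A\|\le\tau$. The matrices $\mathcal K_n^\pm-I$ and their first derivatives are $O(\tau)$ on all of $\mathbb R^4$. Since $w_n$ is bounded, (15) gives
$$\begin{aligned}\Delta x_{n+1}&=\Delta x_n+O(\tau\Delta_n)-d_n,\\ \Delta w_{n+1}&=\Delta w_n+O\big(\tau\Delta_n+\tau|\Delta x_{n+1}|\big)-r_n .\end{aligned}$$
The first line implies $|\Delta x_{n+1}|\le C(\Delta_n+\tau^2)$. Sum both lines over $n$ before taking norms, and apply Step 2. This yields
$$\Delta_n\le C\tau^2+C\tau\sum_{j<n}\Delta_j .$$
The discrete Gronwall inequality gives $\Delta_n=O(\tau^2)$. ∎

### 3.3 Conclusion

If $\omega=b$, the slowed solution is the exact solution, $\phi_n=0$, and $\kappa=\tau\gamma$. Theorem 1 is then Lemma 4.

If $\omega<b$, then $\delta<1/\omega=2\tau/\pi$. Lemma 4 gives $\xi_n=\tilde x(t_n)+O(\tau^2)$ and
$$\bar\eta_n=e^{-W(\xi_n)/\omega}\,e^{\tau\gamma W(\xi_n)}\eta_n=\bar\eta(t_n)+O(\tau^2).$$
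Comparing (10) with (12) proves Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1 An algebraic lemma

Work in the real free associative algebra on $\mathsf X_1,\dots,\mathsf X_d$, with all words of length greater than $p$ set to zero. Let $\mathfrak g$ be the Lie algebra generated by the $\mathsf X_i$. Let $\mathfrak g_k$ consist of its elements whose terms all have degree at least $k$.

The *signature* of a piecewise continuous function $\ell:[0,S]\to\mathbb R^d$ is
$$\operatorname{Sig}(\ell)=1+\sum_{k=1}^p\sum_{i_1,\dots,i_k}I_{i_1\dots i_k}(\ell)\,\mathsf X_{i_1}\cdots\mathsf X_{i_k},$$
where
$$I_{i_1\dots i_k}(\ell)=\int_{0<s_1<\dots<s_k<S}\ell_{i_1}(s_1)\cdots\ell_{i_k}(s_k)\,ds_1\cdots ds_k .$$
We use Chen's theorem [C]: $\log\operatorname{Sig}(\ell)\in\mathfrak g$, and the signature of a concatenation is the product of the signatures.

The next lemma is a standard form of the Chow–Rashevskii construction.

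**Lemma 5.** *There are indices $i_1,\dots,i_m$ and polynomials $a_j:\mathfrak g\to\mathbb R$, depending only on $d$ and $p$, such that*
$$e^{\mathsf Y}=e^{a_1(\mathsf Y)\mathsf X_{i_1}}\cdots e^{a_m(\mathsf Y)\mathsf X_{i_m}}\qquad\text{for all }\mathsf Y\in\mathfrak g .$$

*Proof.* We prove the statement on $\mathfrak g_k$ by downward induction on $k$. For $\mathfrak g_{p+1}=0$, take the empty product.

For $\mathsf V\in\mathfrak g_r$, the Baker–Campbell–Hausdorff formula gives
$$\log\big(e^{\lambda\mathsf X_i}e^{\mathsf V}e^{-\lambda\mathsf X_i}e^{-\mathsf V}\big)\in\lambda[\mathsf X_i,\mathsf V]+\mathfrak g_{r+2}.$$
Let $\mathsf B$ be a right-nested bracket of $k$ generators. Iterating this relation gives a product of exponentials of generators whose logarithm lies in $\lambda\mathsf B+\mathfrak g_{k+1}$. Its index sequence is fixed, and its coefficients are $\pm1$ or $\pm\lambda$.

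Right-nested brackets span the degree-$k$ part of $\mathfrak g$. Fix a basis of them, expand the degree-$k$ part of $\mathsf Y\in\mathfrak g_k$ in this basis, and multiply the corresponding products. Call the result $\Pi(\mathsf Y)$. Then $\log(\Pi(\mathsf Y)^{-1}e^{\mathsf Y})$ lies in $\mathfrak g_{k+1}$ and depends polynomially on $\mathsf Y$. Apply the induction hypothesis to it. ∎

### 4.2 The coefficients

Let $\theta=\tau b$. Let $\mathcal V_\theta$ be the real span, on $[0,1]$, of
$$s^j\cos(k\theta s),\qquad s^j\sin(k\theta s),\qquad 0\le j,k\le p+1 .$$
Its dimension is $d=(p+2)(2p+3)$ for every $\theta>0$.

For a basis $g_1,\dots,g_d$, choose $s_1,\dots,s_d\in[0,1]$ to maximise $|\det(g_i(s_j))|$. The maximum is positive by linear independence. By Cramer's rule, the Lagrange basis $\ell_1,\dots,\ell_d$ for these nodes satisfies
$$|\ell_i(s)|\le1,\qquad g(s)=\sum_i\ell_i(s)g(s_i)\qquad(g\in\mathcal V_\theta,\ 0\le s\le1).\tag{19}$$

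All coefficients of $\operatorname{Sig}(\ell)$ have modulus at most one. Hence $\mathsf Y=\log\operatorname{Sig}(\ell)$ lies in a bounded set independent of $\theta$. Using Lemma 5, define
$$a_j=a_j(\mathsf Y),\qquad c_j=s_{i_j}.$$
Then $|a_j|\le a_*$, and both $m$ and $a_*$ depend only on $p$.

Let $\ell^*:[0,m]\to\mathbb R^d$ equal $a_j$ times the $i_j$-th unit vector on $[j-1,j)$. By construction,
$$\operatorname{Sig}(\ell^*)=\operatorname{Sig}(\ell).\tag{20}$$

### 4.3 The local error

In the variables $y=(x,u)$, the drift is linear:
$$D_sy=(x+A_su,\ R(bs)u),\qquad A_s=\int_0^sR(br)\,dr,\qquad \|A_s\|\le|s| .$$
The kick is the flow of $f(y)=(0,G(x)u)$. The exact solution after one step from $y$ is $D_\tau z(1)$, where
$$z'=\tau F(s,z),\qquad z(0)=y,\qquad F(s,z)=D_{-s\tau}f(D_{s\tau}z).$$

On each set where $u$ is bounded, $F(s,\cdot)$ and its derivatives up to order $p$ are bounded uniformly in $s\in[0,1]$, $\tau$ and $b$. The $u$-component of $F$ is at most $C|u|$ in norm. Hence, for bounded initial $u$, all the solutions below stay in such a set.

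Fix $z=(x,u)$. In $F(s,z)$, replace $G(x+A_{s\tau}u)$ by its Taylor polynomial of degree $p-1$ about $x$. The error is $O(\tau^p)$, because $\|A_{s\tau}\|\le\tau$.

As functions of $s$, the entries of $D_{\pm s\tau}$ lie in the span of $1,s,\cos\theta s,\sin\theta s$. The truncated expression involves products of at most $p+1$ such entries, so its components lie in $\mathcal V_\theta$. With $F_i=F(s_i,\cdot)$, property (19) gives
$$F(s,z)=\sum_i\ell_i(s)F_i(z)+O(\tau^p).$$

For $\lambda\in\{\ell,\ell^*\}$, let $z^\lambda$ be the final value of the solution of $z'=\tau\sum_i\lambda_i(s)F_i(z)$ that starts at $y$. Gronwall's inequality gives
$$z(1)=z^\ell+O(\tau^{p+1}).$$

Put $\mathcal L_i=F_i\cdot\nabla$. Applying the fundamental theorem of calculus $p+1$ times gives
$$z^\lambda=y+\sum_{k=1}^p\tau^k\sum_{i_1,\dots,i_k}I_{i_1\dots i_k}(\lambda)\,(\mathcal L_{i_1}\cdots\mathcal L_{i_k}\mathrm{id})(y)+O(\tau^{p+1}).$$
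The remainder is uniform: it involves derivatives of the $F_i$ only up to order $p$, and both controls have uniformly bounded $L^1$ norm. By (20), $z^\ell=z^{\ell^*}+O(\tau^{p+1})$.

The time-one flow of $\tau a_jF_{i_j}$ is $D_{-c_j\tau}K_{a_j\tau}D_{c_j\tau}$. Therefore $D_\tau z^{\ell^*}=\mathcal S_\tau(y)$. Since $\|D_\tau\|\le2$, the local error of (3) is $O(\tau^{p+1})$, uniformly in $b$.

### 4.4 The global error

Drifts preserve $|u|$, and each kick multiplies it by at most $e^{C\tau}$. So the numerical velocities are uniformly bounded on $[0,T]$.

Since $J$ is skew-symmetric, the difference of two solutions of (4) with bounded velocities satisfies
$$\tfrac d{dt}\big(|\Delta x|^2+|\Delta u|^2\big)\le C\big(|\Delta x|^2+|\Delta u|^2\big),$$
with $C$ independent of $b$. Propagate the at most $T/\tau$ local errors by the exact flow and add them. The total is $O(\tau^p)$. The geometric properties were proved in §2.3. ∎

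## 5. Sharpness

The first result shows that the nonresonance condition of [HM] cannot be removed by a better choice of filters.

**Proposition 6.** *No scheme of the form (2) that is defined for all values of $\tau b$ has a uniform position error $o(\tau)$, even for $\beta=0$ and linear gradient fields $E$.*

*Proof.* Take
$$\mathbf e=(0,0,1),\quad q(0)=0,\quad v(0)=v_0=(1,0,0),\quad T=1,\quad \tau=1/N,\quad b=2\pi N .$$
Then $e^{\tau\mathbf B}=I$, and the filter matrices do not depend on $N$.

For $E=0$, we have $q(1)=0$ and $q_N=\frac12(\Psi_-+\Psi_+)v_0$. Convergence therefore forces $(\Psi_-+\Psi_+)v_0=0$.

Now write $q=(q^1,q^2,q^3)$ and take $E=\nabla(q^2q^3)=(0,q^3,q^2)$. Since $E(0)=0$, the scheme has the solution $q_n=0$, $v_n=v_0$. For small $\tau$ this solution is unique, by contraction.

The exact solution is uniformly bounded on $[0,1]$. With $J$ and $R$ restricted to $\mathbb R^3$, it satisfies $\ddot q^3=q^2$ and
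$$q_\perp(t)=\delta(\sin bt,\ \cos bt-1,\ 0)+\delta\int_0^tJ\big(I-R(b(t-s))\big)E(q(s))\,ds .$$
Thus $q^2=O(\delta)$, then $q^3=O(\delta)$, and so $E(q)=O(\delta)$. Substituting again gives $q^2=\delta(\cos bt-1)+O(\delta^2)$. Integrating, with $\delta=\tau/(2\pi)$, we get
$$\dot q^3(1)=-\frac\tau{2\pi}+O(\tau^2),\qquad q^3(1)=-\frac\tau{4\pi}+O(\tau^2).$$
So the errors in the position and in the parallel velocity are both of exact order one. ∎

The rates in Theorems 1 and 2 are also optimal under $(H_2)$ and $(H_p)$, by Bakhvalov's classical argument. Consider any deterministic algorithm that uses at most $N$ field evaluations, and run it on $E=\beta=0$.

Divide $[0,T]$ into $2N$ equal intervals. At least $N$ of them have no sampled time in their interior. Place a rescaled smooth bump of height $cN^{-p}$ in each of these, and call the sum $g$. For a small fixed $c>0$, the fields $E=\pm g(t)\mathbf e$ satisfy $(H_p)$ and produce the same output. Their exact velocities at time $T$ differ by $2\int g\ge c'N^{-p}$. Hence no method with a bounded number of evaluations per step has worst-case error $o(\tau^p)$.

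## 6. Scope

The theorems concern a fixed time interval and magnetic fields whose nonconstant part is bounded independently of $b$. Fields with gradients of size $b$ are not covered. In Theorem 1, the geometric properties belong to the step map (9) in the internal variables. The construction in Theorem 2 uses many stages, and I have not tried to minimise their number. No numerical experiments were run.
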